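\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\ad}{\mathsf{ad}}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kV}{\mathcal{V}}
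\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\PU}{\mathsf{PU}}

\begin{document}

\title[A Torelli theorem for Feigin--Odesskii brackets and algebras]{Stable bundles on an elliptic curve and a Torelli theorem for Feigin--Odesskii brackets and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Feigin--Odesskii Poisson brackets $q_{n,k}$ up to isomorphism and compute their automorphism groups. We then solve the isomorphism problem for the elliptic algebras $Q_{n,k}(E,\eta)$, for every elliptic curve $E$ and all but finitely many $\eta\in E$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $n\ge 3$ and $1\le k\le n-2$ be such that $\gcd(n,k)=1$. We denote by $k^*$ the inverse of $k$ modulo $n$ and put $c=\gcd(n,k+1)$. For $\tau$ in the upper half plane, let $\Lambda=\ZZ+\ZZ\tau$ and $E=\CC/\Lambda$. Writing $e(z)=\exp(2\pi i z)$, consider the theta functions
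\begin{gather*}
\theta(z|\tau)=\sum_{m\in\ZZ}(-1)^m e\bigl(mz+\tfrac{m(m-1)}{2}\tau\bigr),\\
\theta_a(z)=e\bigl(az+\tfrac{a}{2n}+\tfrac{a(a-n)}{2n}\tau\bigr)\,\theta(nz+a\tau\,|\,n\tau),\qquad a\in\ZZ/n\ZZ .
\end{gather*}
Let $W$ be the vector space with basis $x_i$, $i\in\ZZ/n\ZZ$. For $\eta\in E\setminus E[n]$, the \emph{elliptic algebra} $Q_{n,k}(E,\eta)$ of Feigin and Odesskii \cite{FO1} is the quotient of the tensor algebra of $W$ by the relations
\begin{equation}\label{E:rel}
R_{ij}=\sum_{r+s=j-i}C_{s,r}\;x_{i+s}\otimes x_{i+r},\qquad
C_{s,r}=\frac{\theta_{s+kr}(0)}{\theta_s(-\eta)\,\theta_{kr}(\eta)} .
\end{equation}
For $k=1$ these are the Sklyanin algebras. The excluded value $k=n-1$ gives the polynomial ring.

As $\eta\to0$, the algebra becomes commutative. Its semi-classical limit is the quadratic Poisson bracket $q_{n,k}(\tau)$, given by
\begin{equation}\label{E:bracket}
\{x_i,x_j\}=\sum_{r+s=j-i}\psi_{s,kr}\;x_{i+s}\,x_{i+r},
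\end{equation}
where $\psi_{0,0}=0$ and, for $s,t\ne0$,
$$
\psi_{s,t}=\frac{\theta_0'(0)\,\theta_{s+t}(0)}{\theta_s(0)\,\theta_t(0)},\qquad
\psi_{s,0}=\psi_{0,s}=\frac{\theta_s'(0)}{\theta_s(0)}-\pi i n .
$$
It induces a Poisson bivector $\Pi_{n,k}(\tau)$ on the projective space $\PP$ of lines in $W^*$.

\smallskip\noindent
The following symmetries of these algebras are known; see \cite{CKS1,CKS3}.

\smallskip\noindent
1.~The operators $Sx_a=e(-ka/n)x_a$ and $Tx_a=x_{a+1}$ are automorphisms. They generate the Heisenberg subgroup $H\cong(\ZZ/n\ZZ)^2$ of $\PGL(W)$.

\smallskip\noindent
2.~The map $\sigma_k:x_a\mapsto x_{ka}$ is an isomorphism $Q_{n,k}(E,\eta)\to Q_{n,k^*}(E,\eta)$.

\smallskip\noindent
3.~The algebra does not change if $\eta$ is translated by a point of $E[c]$.

\smallskip\noindent
4.~For any isomorphism of elliptic curves $m:E\to E'$ we have $Q_{n,k}(E,\eta)\cong Q_{n,k}(E',m(\eta))$. This is the main theorem of \cite{CKS3}.

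\smallskip
The \emph{isomorphism problem}, or Torelli problem, asks whether this list is complete. For $k=1$ one can use the elliptic normal curve which parameterizes point modules, as in \cite{ATV} for $n=3$. For general $k$, the closest results we know of are the following. Hua and Polishchuk proved that $\Pi_{n,k}$ has no infinitesimal symmetries \cite{HP2}. The recovery of the curve alone from the bracket was treated by Polishchuk and Rains \cite{PR}. In this paper we determine all isomorphisms between the brackets, and then pass to the algebras. Put
$$
G_{n,k}=\begin{cases}H\rtimes\langle\sigma_k\rangle&\text{if } k^2\equiv1 \bmod n\text{ and }k\ne1,\\ H&\text{otherwise.}\end{cases}
$$
Primed symbols always refer to a second datum $(k',\tau')$ with the same $n$.

\smallskip\noindent
\textbf{Theorem A}. Let $\lambda\in\CC^*$. There is an automorphism $f$ of $\PP$ with $f_*\Pi_{n,k}(\tau)=\lambda\,\Pi_{n,k'}(\tau')$ if and only if $k'\in\{k,k^*\}$ and $\lambda\Lambda=\Lambda'$. For every $\tau$, the automorphism group of the Poisson manifold $\bigl(\PP,\Pi_{n,k}(\tau)\bigr)$ is $G_{n,k}$.

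\smallskip\noindent
\textbf{Example}. For $n=7$ and a fixed curve there are three classes of brackets, given by $k=1$, $k\in\{2,4\}$ and $k\in\{3,5\}$. For $n=8$, the values $k=1,3,5$ give three different brackets, with automorphism groups of orders $64$, $128$ and $128$.

\smallskip\noindent
\textbf{Theorem B}. For any $n$, $k$ and $E$ there is a finite set $F\subset E$, containing $E[n]$, such that the following holds for all $\eta\in E\setminus F$.
\begin{enumerate}
\item Let $E'$, $k'$ and $\eta'\in E'\setminus E'[n]$ be arbitrary. The $\CC$--algebras $Q_{n,k}(E,\eta)$ and $Q_{n,k'}(E',\eta')$ are isomorphic if and only if $k'\in\{k,k^*\}$ and some isomorphism of elliptic curves $E\to E'$ maps $c\eta$ to $c\eta'$.
\item The group of graded automorphisms of $Q_{n,k}(E,\eta)$ modulo scalars is $G_{n,k}$.
\end{enumerate}
We do not determine the finite set $F$.

\smallskip
The proof of Theorem A identifies points of $\PP$ with Hecke modifications of a stable vector bundle. At suitable zeros of $\Pi_{n,k}$, the isotropy Lie algebra is solvable. Its roots define an affine structure on the set of these zeros. The holonomy of this structure gives $\Lambda$, and the multiplicities of the roots give the continued fraction of $n/k$. Theorem B is deduced by letting $\eta$ tend to zero.

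\section{Review of the geometric description of the bracket}

\noindent
The function $\theta_a$ has simple zeros at the points of $-\frac{a\tau}{n}+\frac1n\ZZ+\tau\ZZ$ and no other zeros. Moreover,
\begin{equation}\label{E:theta}
\begin{gathered}
\theta_a(z+\tfrac1n)=e(\tfrac an)\theta_a(z),\qquad
\theta_a(z+\tfrac\tau n)=e\bigl(-z-\tfrac1{2n}+\tfrac{n-1}{2n}\tau\bigr)\theta_{a+1}(z),\\
\theta_a(-z)=-e(-nz+\tfrac an)\theta_{-a}(z).
\end{gathered}
\end{equation}
Hence $\theta_0''(0)=2\pi in\,\theta_0'(0)$ and $\psi_{s,t}=\psi_{t,s}=-\psi_{-s,-t}$. It follows from (\ref{E:bracket}) that $H$ preserves $q_{n,k}$ and that $\sigma_k$ transforms $q_{n,k}$ into $q_{n,k^*}$.

The operators $S$ and $T$ are unitary and act irreducibly on $W$. The commutator pairing on $H$ is non-degenerate, so by Schur's lemma $H$ is its own centralizer in $\PGL(W)$.

We work on the curve $X=\CC/\frac1n\Lambda\cong E$ with origin $o$. The \emph{class} of a coherent sheaf is the vector (rank, degree). We use the following standard consequences of Atiyah's classification \cite{At}.
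\begin{itemize}
\item The class of a stable bundle is primitive. For each primitive class of positive rank and each determinant of that degree, there is exactly one stable bundle.
\item An indecomposable bundle has endomorphism algebra $\CC[t]/(t^d)$. It is stable if and only if $d=1$.
\item If $\kV,\kV'$ are stable of classes $v,v'$ and $\det(v,v')>0$, then $\dim\Hom(\kV,\kV')=\det(v,v')$ and $\Ext^1(\kV,\kV')=0$.
\end{itemize}

Let $\kP$ be the bundle on $X$ whose sections are the $W$--valued functions satisfying
$$
f(z+\tfrac1n)=Sf(z),\qquad f(z+\tfrac\tau n)=e(kz)\,T^{-1}f(z).
$$
Its class is $(n,-k)$. An endomorphism of $\kP$ is a bounded entire matrix function, hence a constant commuting with $S$ and $T$, hence a scalar. Thus $\kP$ is stable.

For the matrix units $E_{ab}\in\End(W)$ we put
$$
A_{E_{ab}}(z)=\sum_s\Psi_{s,k(b-a)}(z)\,E_{a+s,b+s},
$$
where
$$
\Psi_{s,t}(z)=\frac{\theta_0'(0)\theta_{s+t}(z)}{\theta_s(z)\theta_t(0)}\quad(t\ne0),\qquad
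\Psi_{s,0}(z)=\frac{\theta_s'(z)}{\theta_s(z)}-\pi in .
$$
We define $A_Y$ for all $Y\in\End(W)$ by linearity. Then $A_Y(z)=Y/z+\mathsf r(Y)+O(z)$ with $\mathsf r(E_{ab})=\sum_s\psi_{s,k(b-a)}E_{a+s,b+s}$.

If $\tr Y=0$, then (\ref{E:theta}) shows that $A_Y$ is a meromorphic endomorphism of $\kP$, regular away from $o$. So $Y\mapsto A_Y$ inverts the residue map, as in the construction of the geometric $r$--matrix of a simple bundle; see \cite{BH,BGS}. A comparison of coefficients gives
\begin{equation}\label{E:r}
\tr\bigl(\mathsf r(Y)Y'\bigr)=-\tr\bigl(Y\mathsf r(Y')\bigr),\qquad
\{u,v\}(\varphi)=\varphi\bigl(\mathsf r(u\otimes\varphi)v\bigr)
\end{equation}
for $u,v\in W$ and $\varphi\in W^*$.

For $\varphi\neq0$, let $\kK_\varphi\subset\kP$ be the subsheaf of sections $f$ with $\varphi(f(0))=0$. We identify $T^*_\varphi\PP$ with $\ker\varphi$ and write $\Pi=\Pi_{n,k}(\tau)$. If $\Pi$ vanishes at $\varphi$, its linear part turns $T^*_\varphi\PP$ into the \emph{isotropy Lie algebra} $\lieg_\varphi$.

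The next result is known in the description of $\Pi$ by extensions \cite{FO2,Po}. See \cite{HP1} for the first part and Gorodetsky--Markarian \cite{GM} for the second. We prove it in the form needed below.

\begin{proposition}\label{P:isotropy}
Any $A\in\End(\kK_\varphi)$, viewed as a meromorphic endomorphism of $\kP$, has residue $u_A\otimes\varphi$ for some $u_A\in\ker\varphi$.
\begin{enumerate}
\item The map $A\mapsto u_A$ identifies $\End(\kK_\varphi)/\CC$ with the kernel of $\Pi_\varphi$. In particular, $\Pi_\varphi=0$ if and only if $\dim\End(\kK_\varphi)=n$.
\item If $\Pi_\varphi=0$, this map is an isomorphism of Lie algebras $\End(\kK_\varphi)/\CC\to\lieg_\varphi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\kP(-o)\subset\kK_\varphi\subset\kP$, we have $A=A_{-1}/z+A_0+\dots$ at $o$. Such a series preserves $\kK_\varphi$ if and only if
$$
A_{-1}(\ker\varphi)=0,\qquad \varphi A_{-1}=0,\qquad \varphi A_0(\ker\varphi)=0.
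$$
The first two conditions say that $A_{-1}=u\otimes\varphi$ with $\varphi(u)=0$. Then $A-A_{u\otimes\varphi}$ is a scalar. By (\ref{E:r}), the third condition says that $u\in\ker\Pi_\varphi$. This proves (1).

Let $\Pi_\varphi=0$, $u,v\in\ker\varphi$, $A=A_{u\otimes\varphi}$ and $B=A_{v\otimes\varphi}$. Then $\varphi A_0=\alpha\varphi$ and $\varphi B_0=\beta\varphi$ for some scalars $\alpha,\beta$. Therefore
$$
u_{[A,B]}=(A_0-\alpha)v-(B_0-\beta)u .
$$
Choose $x\in W$ with $\varphi(x)=1$. We have
$$
\{u/x,v/x\}=x^{-2}\{u,v\}-x^{-3}v\{u,x\}+x^{-3}u\{v,x\}.
$$
By (\ref{E:r}), the differential of $\{u,v\}$ at $\varphi$ is $A_0v-B_0u$, while $\{u,x\}(\varphi)=\alpha$ and $\{v,x\}(\varphi)=\beta$. So the differential of $\{u/x,v/x\}$ at $\varphi$ is $u_{[A,B]}$.
\end{proof}

\begin{lemma}\label{L:exist}
If $\lambda\Lambda=\Lambda'$, then $f_*\Pi_{n,k}(\tau)=\lambda\Pi_{n,k}(\tau')$ for some automorphism $f$ of $\PP$.
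\end{lemma}

\begin{proof}
For $u,v\in\ker\varphi$ we have $\Pi_\varphi(u,v)=\varphi(A_0v)$. Here $A$ is any meromorphic endomorphism of $\kP$ whose only pole is at $o$, with principal part $(u\otimes\varphi)/z$. A change of local trivialization by $1+zY+\dots$ adds $[Y,u\otimes\varphi]$ to $A_0$, which does not affect $\varphi(A_0v)$. So $\Pi$ depends only on the coordinate $z$ and on $\kP$ up to a twist by a line bundle.

The pull-back of $\kP'$ under $z\mapsto z'=\lambda z$ is stable of class $(n,-k)$, hence a twist of $\kP$. It remains to note that $\lambda(Y/z'+A_0)=Y/z+\lambda A_0$.
\end{proof}

\section{Stable bundles and zeros of the bracket}

\noindent
Let $\Delta$ be the triangle with vertices $0$, $(n,-k)$ and $(n,-k-1)$. Its lower side has lattice length $c<n$, and the other two sides are primitive. By Pick's formula, $\Delta$ has $(n-c)/2>0$ interior lattice points.

Consider the convex hull of the lattice points of $\Delta$ other than $(n,-k)$. Let
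$$
0=p_0,\ p_1,\ \dots,\ p_{l+1}=(n,-k-1)
$$
be the consecutive lattice points of its upper boundary. Put
$$
a_i=(n,-k)-p_i,\qquad v_i=p_{i+1}-p_i=a_i-a_{i+1}.
$$
The vectors $a_i$ form the Hirzebruch--Jung sequence of the cone spanned by $(n,-k)$ and $(0,1)$; see \cite[Section 2.6]{Fu}. Thus $\det(a_i,a_{i+1})=1$ and $a_{i-1}+a_{i+1}=n_ia_i$ with $n_i\ge2$. Moreover,
\begin{equation}\label{E:HJ}
n/k=[n_l,\dots,n_1],\qquad n/k^*=[n_1,\dots,n_l]
\end{equation}
are the negative continued fractions.

The vectors $v_0,\dots,v_l$ are primitive and have positive ranks $r_0,\dots,r_l$. Their slopes are non-increasing and not all equal. For $i<j$ put $h_{ij}=\det(v_j,v_i)\ge0$. Then
\begin{equation}\label{E:mult}
h_{i-1,i}=n_i-2 .
\end{equation}

\begin{definition}
A zero $\varphi$ of $\Pi$ is \emph{regular} if $\lieg_\varphi$ is solvable and the adjoint action of its Cartan subalgebras is faithful and diagonalizable. We denote the set of regular zeros by $Z$.
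\end{definition}

\begin{lemma}\label{L:regular}
We have $\varphi\in Z$ if and only if $\kK_\varphi$ is a direct sum of pairwise non-isomorphic stable bundles of classes $v_0,\dots,v_l$.
\end{lemma}

\begin{proof}
Suppose first that $\kK_\varphi$ is a sum of $s$ pairwise non-isomorphic stable bundles. If they have equal slopes, then $\dim\End(\kK_\varphi)=c<n$.

Otherwise, arrange their classes by decreasing slope into a concave path from $0$ to $(n,-k-1)$. All slopes are smaller than $-k/n$, because $\kP$ is stable. So the $s-1$ intermediate lattice points of the path are interior points of $\Delta$. Let $D$ be the polygon between the path and the lower side of $\Delta$, and let $I$ be the number of its interior lattice points. By Pick's formula,
$$
\dim\End(\kK_\varphi)=s+2\,\mathrm{area}(D)=2(I+s-1)+c .
$$
This equals $n$ if and only if $D$ contains all interior lattice points of $\Delta$, that is, if and only if the classes are $v_0,\dots,v_l$.

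In that case $\lieg_\varphi$ consists of block triangular endomorphisms modulo scalars, and the block scalars form a Cartan subalgebra. It acts faithfully because there are at least two different slopes. So $\varphi\in Z$.

Conversely, let $\varphi\in Z$ and write $\kK_\varphi=\bigoplus\kM_i$ with $\kM_i$ indecomposable. The $\kM_i$ are pairwise non-isomorphic, since otherwise $\lieg_\varphi$ would contain $\mathfrak{sl}_2$. The subalgebra $\bigl(\bigoplus\End(\kM_i)\bigr)/\CC$ is abelian and is the zero weight space of the block scalars. So it is a Cartan subalgebra. Nilpotent endomorphisms in it are $\ad$--nilpotent, hence zero. Therefore all $\kM_i$ are stable, and the computation above applies.
\end{proof}

For $t\in\CC$, let $\kN(t)$ be the line bundle on $X$ with multipliers $1$ and $e(t)$ along the periods $\frac1n$ and $\frac\tau n$. This identifies $\mathsf{Pic}^0(X)$ with $\CC/\Lambda$. Choose stable bundles $\kV_i$ of classes $v_i$ such that $\kV_i=\kV_j$ whenever $v_i=v_j$, and $\bigotimes\det\kV_i\cong(\det\kP)(-o)$. Put
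$$
\lieh=\Bigl\{y\in\CC^{l+1}\,\Big|\,\sum y_i=0\Bigr\},\qquad
\kV_i(y)=\kV_i\otimes\kN(y_i/r_i),\qquad \kV(y)=\bigoplus_{i=0}^l\kV_i(y).
$$
Let $L=\lieh\cap\ZZ^{l+1}$ be the root lattice of type $A_l$, with roots $\varepsilon_i-\varepsilon_j$. Let $\Sigma$ be the group of permutations of the indices which preserve the classes $v_i$, and put
$$
\Gamma=(\Lambda\otimes L)\rtimes\Sigma .
$$
Then $\kV(y)\cong\kV(y')$ if and only if $y'\in\Gamma y$.

The bundles $\kV_i(y)$ are pairwise non-isomorphic exactly on the complement $\lieh^\circ\subset\lieh$ of a locally finite union of hyperplanes. Finally, put
$$
\Phi=\{\varepsilon_i-\varepsilon_j\mid i<j,\ h_{ij}>0\},
$$
and assign to $\varepsilon_i-\varepsilon_j$ the multiplicity $h_{ij}$. Since there are at least two slopes, $\Phi$ generates $L$.

The next construction is a version of the characteristic variety of \cite{FO1}. Chains of bundles were used to describe zeros of $\Pi$ in \cite{HP2}.

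\begin{proposition}\label{P:mu}
For each $y\in\lieh^\circ$ there is a unique $\mu(y)\in\PP$ with $\kK_{\mu(y)}\cong\kV(y)$. The map $\mu:\lieh^\circ\to\PP$ is holomorphic, its image is $Z$, and its fibers are the $\Gamma$--orbits.
\end{proposition}

\begin{proof}
Let $\kA_i$ be the stable sheaf of class $a_i$ with determinant $\det\kP\otimes\bigotimes_{j<i}\det\kV_j(y)^{-1}$. Then $\kA_0=\kP$ and $\kA_{l+1}=\kO_o$. Choose non-zero maps $\kA_i\to\kA_{i+1}$.

These maps are surjective. This is clear for $i=l$. For $i<l$, a proper image would have slope strictly between those of $a_i$ and $a_{i+1}$. As $\det(a_i,a_{i+1})=1$, its class would be a combination of $a_i$ and $a_{i+1}$ with positive integer coefficients. Its rank would then be too large.

Since $\det(v_i,a_i)=1$, the same argument shows that the kernel has no destabilizing subsheaf. So the kernel is $\kV_i(y)$. Hence the kernel of the composition $\kP\to\kO_o$ has an increasing filtration with factors $\kV_0(y),\dots,\kV_l(y)$. It splits, because $\Ext^1(\kV_j(y),\kV_i(y))=0$ for $i<j$. This proves existence.

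Any injective map $\kV(y)\to\kP$ has cokernel $\kO_o$, by comparison of determinants. The injective maps form a Zariski open subset of the $n$--dimensional space $\Hom(\kV(y),\kP)$. The $n$--dimensional group $\Aut(\kV(y))$ acts freely on this subset, hence transitively. This proves uniqueness.

The spaces $\Hom(\kV(y),\kP)$ form a holomorphic vector bundle on $\lieh$. Thus an injection extends to nearby $y$, and $\mu$ is holomorphic. The remaining claims follow from Lemma \ref{L:regular}.
\end{proof}

By the \emph{roots} of a solvable Lie algebra we mean the non-zero weights of its adjoint representation. The roots of $\lieg_\varphi$ lie in $\lieg_\varphi^*=T_\varphi\PP$.

\begin{proposition}\label{P:roots}
Let $\varphi=\mu(y)$. The map $d\mu_y$ is injective, with image $[\lieg_\varphi,\lieg_\varphi]^\perp$. The roots of $\lieg_\varphi$ are the vectors $-n\,d\mu_y(\beta)$ for $\beta\in\Phi$, with the same multiplicities.
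\end{proposition}

\begin{proof}
For $A\in\End(\kV(y))$, let $A_{ii}\in\CC$ be its diagonal blocks. The derived algebra of $\lieg_\varphi$ consists of the strictly triangular endomorphisms. The weight on $\Hom(\kV_j(y),\kV_i(y))$ is $A_{ii}-A_{jj}$. So it suffices to prove that
\begin{equation}\label{E:dmu}
\bigl\langle d\mu_y(w),u_A\bigr\rangle=-\frac1n\sum_iw_iA_{ii}\qquad\text{for all }w\in\lieh .
\end{equation}
Choose a holomorphic family of injections $J(t):\kV(y+tw)\to\kP$. View its members as matrix functions on $\CC$, and let a dot denote the derivative at $t=0$. Put $b=\tr\bigl(AJ(0)^{-1}\dot J\bigr)$.

The multiplier of $\kV(y+tw)$ along $\frac\tau n$ differs from that of $\kV(y)$ by the block scalars $e(tw_i/r_i)$. Hence
$$
b(z+\tfrac1n)=b(z),\qquad b(z+\tfrac\tau n)=b(z)-2\pi i\sum_i w_iA_{ii}.
$$
The poles of $b$ lie in $\frac1n\Lambda$. Integration around a period parallelogram gives $\res_0b=\frac1n\sum w_iA_{ii}$.

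On the other hand, represent $\mu(y+tw)$ by $\varphi(t)=\varphi\circ g(t)^{-1}$, where $g(t)\in\mathsf{GL}(W)$ and $g(0)=1$. Near $z=0$ we have $J(t)=g(t)J(0)U(t)$, with $U(t)$ holomorphic and invertible. Therefore
$$
\res_0b=\tr\bigl((u_A\otimes\varphi)\dot g\bigr)=-\dot\varphi(u_A).
$$
This proves (\ref{E:dmu}).
\end{proof}

\section{On isomorphisms of Feigin--Odesskii brackets}

\begin{proposition}\label{P:affine}
Let $f_*\Pi=\lambda\Pi'$. Then there is an affine isomorphism $\widetilde f:\lieh\to\lieh'$ with the following properties.
\begin{enumerate}
\item We have $f\circ\mu=\mu'\circ\widetilde f$ wherever both sides are defined.
\item The linear part of $\widetilde f$ is $\lambda\rho$, where $\rho(\Phi)=\Phi'$ and $\rho$ preserves multiplicities.
\item We have $\widetilde f\,\Gamma\widetilde f^{-1}=\Gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each zero $\varphi$ of $\Pi$, the map $\lambda^{-1}df^*:\lieg'_{f(\varphi)}\to\lieg_\varphi$ is an isomorphism of Lie algebras. So $f(Z)=Z'$, and $\lambda^{-1}df$ maps roots to roots with the same multiplicities.

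Cover $\lieh'^\circ$ by countably many closed balls, near each of which $\mu'$ is an embedding. By Baire's theorem, $f\circ\mu$ maps some open ball into the image of one of them. On that open ball, $f\circ\mu=\mu'\circ\widetilde f$ for a holomorphic map $\widetilde f$.

By Proposition \ref{P:roots}, the map $\lambda^{-1}d\widetilde f$ sends the finite spanning set $\Phi$ onto $\Phi'$ at every point, preserving multiplicities. It is injective, since $f\circ\mu$ is an immersion. So it is a constant isomorphism $\rho$, and $\widetilde f$ extends to an affine isomorphism. The equality in (1) extends to the connected set $\lieh^\circ\cap\widetilde f^{-1}(\lieh'^\circ)$ by analytic continuation.

Let $\gamma\in\Gamma$. For $y$ in a dense open set we get $\widetilde f(\gamma y)\in\Gamma'\widetilde f(y)$. Since $\Gamma'$ is countable, $\widetilde f\gamma=\gamma'\widetilde f$ for a single $\gamma'\in\Gamma'$. The same argument applies to $f^{-1}$, which proves (3).
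\end{proof}

\begin{proof}[Proof of Theorem A]
The conditions are sufficient by Lemma \ref{L:exist} and the symmetry $\sigma_k$. Conversely, let $f_*\Pi=\lambda\Pi'$, and let $\widetilde f$ and $\rho$ be as in Proposition \ref{P:affine}.

\smallskip\noindent
\underline{Claim 1}. We have $\lambda\Lambda=\Lambda'$.

Since $\Phi$ generates $L$, we have $\rho(L)=L'$. Comparing the translation subgroups of $\Gamma$ and $\Gamma'$, we get $\lambda\Lambda\otimes L'=\Lambda'\otimes L'$.

\smallskip\noindent
\underline{Claim 2}. We have $k'\in\{k,k^*\}$.

Comparing linear parts, we get $\rho\Sigma\rho^{-1}=\Sigma'$. The reflections in $\Sigma$ are the transpositions $(ij)$ with $v_i=v_j$. Their primitive $(-1)$--eigenvectors in $L$ are precisely the roots of $A_l$ outside $\pm\Phi$. Hence $\rho$ is an automorphism of the whole root system $A_l$. So it is a permutation of the coordinates, up to a global sign.

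Since $\rho(\Phi)=\Phi'$, this permutation preserves the order of the slopes if the sign is plus, and reverses it otherwise. After composing $\widetilde f$ with an element of $\Sigma$, we are in one of two cases:
\begin{equation}\label{E:cases}
\rho(y)_i=y_i\qquad\text{or}\qquad\rho(y)_i=-y_{l-i}.
\end{equation}
By (\ref{E:mult}), we have $n_i'=n_i$ in the first case and $n'_i=n_{l+1-i}$ in the second. Now apply (\ref{E:HJ}).

\smallskip\noindent
\underline{Claim 3}. Suppose that $\Pi'=\Pi$ and $\lambda=1$. In the first case of (\ref{E:cases}), we have $f\in H$.

Here $\widetilde f$ is a translation. A matrix representing $h\in H$ defines an isomorphism from $\kP$ to its twist by an $n$--torsion line bundle. Thus $\kK_{h\varphi}$ is a twist of $\kK_\varphi$ by a line bundle independent of $\varphi$. So $h$ is also induced by a translation of $\lieh$.

It follows that the commutator of $f$ and $h$ fixes $Z$ pointwise. The Zariski closure of $Z$ is irreducible, and it spans $\PP$ because it is $H$--invariant. Hence the commutator is trivial. Thus $f$ centralizes $H$, and so $f\in H$.

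\smallskip
By Claim 3, the subgroup $H$ has index at most two in $\Aut(\PP,\Pi)$. If $k=1$, then $l=1$ and the two cases in (\ref{E:cases}) coincide. In general, the second case requires $k=k^*$. If $k=k^*\ne1$, then $\sigma_k$ is an automorphism outside $H$. So $\Aut(\PP,\Pi)=G_{n,k}$.
\end{proof}

We also need an infinitesimal version of Claim 1.

\begin{lemma}\label{L:immersion}
For every $\tau_0$, the tensors $q_{n,k}(\tau_0)$ and $\partial_\tau q_{n,k}(\tau_0)$ are linearly independent.
\end{lemma}

\begin{proof}
The coefficient $\psi_{1,k}$ of $x_1^2$ in $\{x_0,x_2\}$ is non-zero, so $q_{n,k}(\tau_0)\ne0$. Suppose that $\partial_\tau q_{n,k}=\kappa\,q_{n,k}$ at $\tau_0$, and put $\tau=\tau_0+\epsilon$. Choose the bundles $\kV_i$ holomorphically in $\tau$. Then $\mu_\tau(y)$ is holomorphic in $(\tau,y)$. Write $\mu=\mu_{\tau_0}$.

Differentiating the identity $\Pi(\tau)_{\mu_\tau(y)}=0$, we see that $\partial_\tau\mu_\tau(y)|_{\tau_0}$ annihilates $[\lieg_{\mu(y)},\lieg_{\mu(y)}]$. By Proposition \ref{P:roots}, it equals $d\mu_y(\xi(y))$ for a holomorphic map $\xi:\lieh^\circ\to\lieh$. Put $y_\epsilon=y-\epsilon\xi(y)$. In a local chart of $\PP$ we then have
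\begin{equation}\label{E:first}
\mu_\tau(y_\epsilon)\equiv\mu(y),\qquad \Pi(\tau)\equiv(1+\kappa\epsilon)\Pi(\tau_0)\pmod{\epsilon^2}.
\end{equation}
So, modulo $\epsilon^2$, the Lie bracket at $\mu_\tau(y_\epsilon)$ is $(1+\kappa\epsilon)$ times the Lie bracket at $\mu(y)$.

The same is true for the roots. Indeed, for a general covector $u$, their first order variations are read off from the partial fractions of $\partial_\epsilon\log\det(t-\ad u)$. Thus
$$
(d\mu_\tau)_{y_\epsilon}(\beta)\equiv(1+\kappa\epsilon)\,d\mu_y(\beta)\qquad\text{for }\beta\in\Phi .
$$
Compare this with the derivative of the first congruence of (\ref{E:first}) in the direction $\beta$. We get $\partial_\beta\xi=\kappa\beta$, hence $\xi(y)=\kappa y+\mathrm{const}$.

For $\gamma\in L$ we have $\mu_\tau(y+\gamma)=\mu_\tau(y)=\mu_\tau(y+\tau\gamma)$. Differentiating in $\tau$ gives $\xi(y+\gamma)=\xi(y)$ and $\xi(y+\tau_0\gamma)=\xi(y)-\gamma$. So $\kappa=0$ and $\kappa\tau_0=-1$, a contradiction.
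\end{proof}

\section{On the quadratic relations of elliptic algebras}

\noindent
Let $R(\tau,\eta)\subset W\otimes W$ be the span of the tensors (\ref{E:rel}). By \cite{CKS2}, if $\eta$ is not a torsion point, then $Q_{n,k}(E,\eta)$ has the Hilbert series of the polynomial ring in $n$ variables. By semicontinuity, $\dim R(\tau,\eta)\le\binom n2$ for all $\eta\notin\frac1n\Lambda$.

Formulas (\ref{E:theta}) show that $\sigma_k$ maps $R_{ij}$ to minus the relation $R_{kj,ki}$ of $Q_{n,k^*}(E,\eta)$. So $G_{n,k}$ preserves $R(\tau,\eta)$. They also give
$$
R(\tau,\eta+\tfrac1n)=(1\otimes S^{1+k^*})R(\tau,\eta),\qquad
R(\tau,\eta+\tfrac\tau n)=(1\otimes T^{-1-k^*})R(\tau,\eta).
$$
Consequently, for $\zeta\in\frac1n\Lambda$ we have
\begin{equation}\label{E:shift}
R(\tau,\eta+\zeta)=(1\otimes h_\zeta)R(\tau,\eta),
\end{equation}
where $h_\zeta\in H$ is trivial if and only if $\zeta\in\frac1c\Lambda$.

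Let $\Alt\subset W\otimes W$ be the space of skew-symmetric tensors. A nearby point of the Grassmannian is spanned by the tensors $u\otimes v-v\otimes u-B(u,v)$, for a unique skew-symmetric map $B$ with values in symmetric tensors. This chart is $\PGL(W)$--equivariant.

For $i\ne j$, the tensor $\theta_0(\eta)R_{ij}$ is holomorphic at $\eta=0$, with value $x_j\otimes x_i-x_i\otimes x_j$. The symmetric part of its derivative is (\ref{E:bracket}). Hence, for small $\eta\neq0$, the space $R(\tau,\eta)$ has dimension $\binom n2$, and its coordinate in the chart is
\begin{equation}\label{E:chart}
B(\tau,\eta)=\eta\,q_{n,k}(\tau)+O(\eta^2).
\end{equation}
Here $B$ is holomorphic in both variables.

\begin{proposition}\label{P:limit}
Let $\tau_\nu$ be a sequence in the standard fundamental domain of $\mathsf{SL}_2(\ZZ)$. Suppose that the spaces $R(\tau_\nu,\eta_\nu)$ have dimension $\binom n2$ and converge to $\Alt$, and let $B_\nu$ be their coordinates. After passing to a subsequence and translating $\eta_\nu$ by $\frac1c\Lambda_\nu$, we have $\eta_\nu\to0$ and one of the following holds.
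\begin{enumerate}
\item $\tau_\nu\to\tau_\infty$ and $B_\nu/\eta_\nu\to q_{n,k}(\tau_\infty)$.
\item $\im\tau_\nu\to\infty$, and $B_\nu/\eta_\nu$ tends to a non-zero bracket which is invariant under all diagonal matrices.
\end{enumerate}
\end{proposition}

\begin{proof}
We pass to subsequences freely and omit the index $\nu$. Note that $(1\otimes h)\Alt=\Alt$ only if $h$ is a scalar.

\smallskip\noindent
\underline{Case 1}. The sequence $\tau$ is bounded.

We may assume that $(\tau,\eta)\to(\tau_\infty,\eta_\infty)$. If $\eta_\infty\notin\frac1n\Lambda_\infty$, then the limit of $R_{02}$ contains $x_1\otimes x_1$ with the non-zero coefficient $C_{1,1}$. This is impossible for an element of $\Alt$. So $\eta_\infty\in\frac1n\Lambda_\infty$. Now (\ref{E:shift}) and (\ref{E:chart}) give $\eta_\infty\in\frac1c\Lambda_\infty$ and statement (1).

\smallskip
From now on let $\im\tau\to\infty$, and put $v=\im\eta/\im\tau$.

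\smallskip\noindent
\underline{Case 2}. We have $\im\tau\cdot\mathrm{dist}(v,\frac1n\ZZ)\to\infty$.

We show that this cannot happen. Represent $s$ and $t=kr$ by integers such that $x=\frac sn-v$ and $y=\frac tn+v$ lie in $(0,1)$. Then
$$
C_{s,r}=e\bigl((s-t)\eta+\tfrac{st}{n}\tau\bigr)\,
\frac{\theta((s+t)\tau\,|\,n\tau)}{\theta(s\tau-n\eta\,|\,n\tau)\,\theta(t\tau+n\eta\,|\,n\tau)} .
$$
We have $\theta(z|n\tau)\to1$ when both $\im z$ and $\im(n\tau-z)$ tend to infinity. Also, $\theta(z+n\tau|n\tau)=-e(-z)\theta(z|n\tau)$. So $C_{s,r}=0$ if $x+y=1$. Otherwise, up to a factor independent of $(s,r)$,
$$
|C_{s,r}|=\bigl(1+o(1)\bigr)\exp\Bigl(-2\pi n\im\tau\cdot\min\{xy,(1-x)(1-y)\}\Bigr).
$$
Let $x^\circ$ and $y^\circ$ be the smallest values of $x$ and $y$, attained at $(s_0,r_0)$. Then $x^\circ+y^\circ=\frac1n$. The minimum in the exponent equals $x^\circ y^\circ$ for the two pairs $(s_0,r_0)$ and $(s_0-1,r_0-k^*)$. For any other pair it is at least $x^\circ y^\circ+\frac1n\min\{x^\circ,y^\circ\}$. Hence all other coefficients are negligible compared with these two.

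Take a relation containing $C_{s_0,r_0}$ and divide it by this coefficient. The result is bounded and approaches $\Alt$. So $C_{r_0,s_0}/C_{s_0,r_0}\to-1$. This forces $(r_0,s_0)=(s_0-1,r_0-k^*)$. Thus $k^*\equiv-1$, which is excluded.

\smallskip\noindent
\underline{Case 3}. The sequence $\im\tau\cdot\mathrm{dist}(v,\frac1n\ZZ)$ is bounded.

Modulo $\Lambda$, we may write $\eta=\eta^\circ+b\tau/n$, with a fixed integer $b$ and $\eta^\circ\to\eta_\infty\in\CC$. For $a\not\equiv0$, let $\overline a\in\{1,\dots,n-1\}$ be its residue, and put $\delta(a)=\overline a+\overline{ka}-n$.

For $i\neq j$, consider $\theta_0(\eta^\circ)R_{ij}$, evaluated at $\eta^\circ$. By the same asymptotics, its coefficients with $r,s\neq0$ tend to zero. The whole tensor converges, locally uniformly in $\eta^\circ\in\CC$, to a nowhere vanishing multiple of
\begin{equation}\label{E:toric}
e\bigl(\delta(j-i)\eta^\circ\bigr)\,x_j\otimes x_i-x_i\otimes x_j .
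\end{equation}
By (\ref{E:shift}), the operator $1\otimes T^{-(1+k^*)b}$ makes all these tensors skew-symmetric at $\eta^\circ=\eta_\infty$. Hence this operator is the identity, so $b\tau/n\in\frac1c\Lambda$. Moreover, $\delta(a)\eta_\infty\in\ZZ$ for all $a\not\equiv0$.

We have $\delta(1)=k+1-n<0$ and $\delta(n-1)=-\delta(1)$. Each difference $\delta(a+1)-\delta(a)$ equals $k+1$ or $k+1-n$, so the value $k+1$ occurs. It follows that $c\eta_\infty\in\ZZ$.

After a translation by $\frac1c\Lambda$ we have $\eta\to0$. Since the convergence to (\ref{E:toric}) is locally uniform and $B(\tau,0)=0$, Cauchy's formula shows that $B_\nu/\eta_\nu$ tends to the bracket
$$
\{x_i,x_j\}=2\pi i\,\delta(j-i)\,x_ix_j\qquad(i\ne j).
$$
This is statement (2).
\end{proof}

\section{Computation of isomorphisms of $Q_{n,k}(E,\eta)$}

\noindent
We use two general results.

First, two connected graded algebras which are finitely generated in degree one and isomorphic as algebras are isomorphic as graded algebras \cite{BZ}. So two elliptic algebras are isomorphic if and only if their relation spaces are conjugate under $\PGL(W)$.

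Second, we use the theorem of Kempf and Ness \cite{KN} for the action of $\PGL(W)$ on the Grassmannian of $W\otimes W$. Two zeros of the moment map in the same $\PGL(W)$--orbit lie in the same orbit of the compact group $\PU(W)$. The stabilizer of such a zero is the complexification of its stabilizer in $\PU(W)$.

Every relation space is fixed by the irreducible subgroup $H\subset\PU(W)$. By equivariance and Schur's lemma, it is therefore a zero of the moment map.

Fix $\tau$, and write $q=q_{n,k}(\tau)$. By Theorem A, the stabilizer of $q$ in $\PGL(W)$ is the finite group $G_{n,k}$.

\begin{lemma}\label{L:stab}
For all sufficiently small $\eta\ne0$, the stabilizer of $R(\tau,\eta)$ in $\PGL(W)$ is $G_{n,k}$.
\end{lemma}

\begin{proof}
It suffices to consider the stabilizer $K_\eta$ in $\PU(W)$. It contains $G_{n,k}$ and fixes $B(\tau,\eta)/\eta$. So, as $\eta\to0$, every limit of elements of $K_\eta$ fixes $q$ and lies in $G_{n,k}$.

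Suppose that $K_{\eta_\nu}\ne G_{n,k}$ for a sequence $\eta_\nu\to0$. Multiplying by elements of $G_{n,k}$, we find elements $1\neq g_\nu\in K_{\eta_\nu}$ tending to $1$. For any small $d>0$, suitable powers of the $g_\nu$ accumulate at a point at distance $d$ from $1$. This contradicts the finiteness of $G_{n,k}$.
\end{proof}

Call a triple $(k',E',\eta')$ \emph{exotic for $\eta$} if $Q_{n,k'}(E',\eta')\cong Q_{n,k}(E,\eta)$ but the condition in Theorem B\,(1) fails. This property is preserved when the symmetries 2--4 of the Introduction are applied to either algebra.

\begin{proposition}\label{P:small}
For all sufficiently small $\eta\ne0$, there are no exotic triples.
\end{proposition}

\begin{proof}
Suppose that $\eta_\nu\to0$ and that $(k',\tau_\nu,\eta'_\nu)$ is exotic for $\eta_\nu$. We again pass to subsequences freely. By symmetry 4, we may take $\tau_\nu$ in the standard fundamental domain. By the Kempf--Ness theorem, there are $g_\nu\in\PU(W)$ such that
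\begin{equation}\label{E:conj}
g_\nu R(\tau,\eta_\nu)=R'(\tau_\nu,\eta_\nu'),
\end{equation}
where $R'$ refers to $k'$. We may assume that $g_\nu\to g$.

The spaces (\ref{E:conj}) tend to $\Alt$, and their coordinates divided by $\eta_\nu$ tend to $gq$. This bracket has a finite stabilizer, so the second alternative of Proposition \ref{P:limit} is impossible. Thus we may assume that $\tau_\nu\to\tau_\infty$, that $\eta'_\nu\to0$, and that $gq$ is proportional to $q_{n,k'}(\tau_\infty)$.

By Theorem A, we have $k'\in\{k,k^*\}$, and $\tau_\infty$ is equivalent to $\tau$ under $\mathsf{SL}_2(\ZZ)$. Applying symmetry 2 and a fixed modular transformation, we arrange that $k'=k$ and $\tau_\infty=\tau$. We still have $\eta'_\nu\to0$.

Choose the elements $g_\nu\to g$ in (\ref{E:conj}) anew. By (\ref{E:chart}), the ratio $\eta'_\nu/\eta_\nu$ tends to a number $\lambda$ with $gq=\lambda q$. Theorem A gives $\lambda\Lambda=\Lambda$. By symmetry 4, we may replace $\eta_\nu$ by $\lambda\eta_\nu$. Choosing $g_\nu\to g$ once more, we get $gq=q$, that is, $g\in G_{n,k}$.

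The group $g_\nu^{-1}Hg_\nu$ stabilizes $R(\tau,\eta_\nu)$, so it lies in $G_{n,k}$ by Lemma \ref{L:stab}. There are only finitely many homomorphisms $H\to G_{n,k}$, and the centralizer of $H$ is finite. Hence the $g_\nu$ lie in a finite set, and $g_\nu=g$ for large $\nu$. Since $g$ preserves $R(\tau,\eta_\nu)$, we obtain
\begin{equation}\label{E:equal}
B(\tau,\eta_\nu)=B(\tau_\nu,\eta_\nu').
\end{equation}

By Lemma \ref{L:immersion}, there are linear forms $\ell_1,\ell_2$ on the space of brackets with
$$
\ell_1(q)=1,\qquad \ell_2(q)=0,\qquad \ell_2(\partial_\tau q)=1.
$$
By (\ref{E:chart}), the functions $\ell_1(B)$ and $\ell_2(B)/\ell_1(B)$ are holomorphic near $(\tau,0)$ and form a local coordinate system there. So (\ref{E:equal}) implies $\tau_\nu=\tau$ and $\eta'_\nu=\eta_\nu$ for large $\nu$. Such a triple is not exotic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
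The condition in (1) is sufficient by the symmetries 2--4.

For the necessity, recall that the functions $\theta_a$ embed an elliptic curve into $\PP^{n-1}$. These embeddings form an algebraic family over a modular curve of sufficiently divisible level. Hence the point $(C_{s,r})$ of projective space is an algebraic function on the universal elliptic curve, away from the $n$--torsion.

Conjugacy of two relation spaces is a constructible condition. So is the existence of an isomorphism $E\to E'$ mapping $c\eta$ to $c\eta'$. By Chevalley's theorem, the set of $\eta\in E\setminus E[n]$ which admit an exotic triple is constructible. The same is true for the set of $\eta$ for which the stabilizer of $R(\tau,\eta)$ is larger than $G_{n,k}$.

By Proposition \ref{P:small} and Lemma \ref{L:stab}, both sets miss a punctured disc around $0$. A constructible subset of $E$ with this property is finite. We take for $F$ the union of these two sets and $E[n]$.
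\end{proof}

\begin{remark}
Two questions remain open here. The first is to describe the set $F$ explicitly. The second is the birational version of Theorem A. Its answer must be coarser, because of the birational Poisson isomorphisms constructed in \cite{Po}.
\end{remark}

\end{document}
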